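# $A_\infty$ functors for Lagrangian correspondences by acyclic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma'u, Wehrheim and Woodward showed that monotone Lagrangian correspondences induce $A_\infty$ functors between Fukaya categories, compatibly with embedded composition. We give a short proof of both statements, in which one acyclic operad of chains of quilts replaces the compactified moduli spaces of domains.

## 1. Introduction

Lagrangian correspondences should act on Fukaya categories as Fourier–Mukai kernels act on derived categories of sheaves. In the monotone case, Wehrheim and Woodward [WW3] constructed this action on cohomology, after enlarging the Fukaya category to include sequences of correspondences. Ma'u, Wehrheim and Woodward [MWW] lifted it to the chain level by counting quilts over the multiplihedra and over two further families of moduli spaces. The last family has fiber products among its boundary strata, and these require an extra layer of perturbations. Fukaya [F] later gave a more general construction, based on multimodules, the Yoneda lemma and the Y-shaped quilts of Lekili and Lipyanskiy [LL]; see also [G] and the survey [AB]. In both approaches each new identity needs its own compactified moduli spaces, with consistent perturbations and a computation of signs.

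The proof given here needs none of these spaces. The quilts of a fixed shape form a contractible space, and all the terms of an $A_\infty$ equation have the same shape. The terms already constructed therefore form a cycle, and any chain bounding it supplies the next term. This is the method of acyclic models [EM]. The work lies in finding chains that can be both composed and counted.

### 1.1. Summary of results

Write $\mathrm{Fuk}^\#(M_0,M_1)$ for the Fukaya category, over $\mathbb Z$, of sequences of admissible correspondences from $M_0$ to $M_1$. Put $\mathrm{Fuk}^\#(M)=\mathrm{Fuk}^\#(\mathrm{pt},M)$. We prove the two main theorems of [MWW].

**Theorem 1.1** (Functors for correspondences). *Let $M_0,M_1$ be compact monotone symplectic manifolds with a common monotonicity constant. The functor of cohomology categories of [WW3, Definition 5.1] is induced by an $A_\infty$ functor*
$$\Phi:\mathrm{Fuk}^\#(M_0,M_1)\to \mathrm{Func}\big(\mathrm{Fuk}^\#(M_0),\mathrm{Fuk}^\#(M_1)\big).$$

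On objects, $\Phi(Y)$ sends a sequence $X$ to the concatenation $X\#Y$.

**Theorem 1.2** (Geometric composition). *Let $L_{01}\subset M_0^-\times M_1$ and $L_{12}\subset M_1^-\times M_2$ be admissible correspondences with brane structures, between manifolds with a common monotonicity constant. Suppose that $L_{02}=L_{01}\circ L_{12}$ is transverse, embedded and admissible. Then there is a homotopy of $A_\infty$ functors*
$$R\circ\Phi(L_{12})\circ\Phi(L_{01})\simeq\Phi(L_{02}).$$
*Here $R$ is an endofunctor of $\mathrm{Fuk}^\#(M_2)$, naturally quasi-isomorphic to the identity, that renames each object $X\#L_{01}\#L_{12}$ as $X\#L_{02}$.*

Homotopy is defined only for functors that agree on objects, so some such renaming is needed for the statement to make sense. In [MWW] it is implicit in shrinking a strip.

Both theorems come from the next one. The *type* of a quilt is its labelled topological shape (Definition 2.1).

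**Theorem 1.3** (An acyclic operad of quilts). *There is a dg operad $\mathcal O$, with one complex $\mathcal O(\Gamma)$ for each type $\Gamma$, such that:*

1. *There are quasi-isomorphisms $\varepsilon:\mathcal O(\Gamma)\to\mathbb Z$, multiplicative under composition.*
2. *$\mathcal O$ acts on the quilted Floer complexes.*
3. *A regular quilt is a $0$-chain with $\varepsilon=1$, and acts by its usual relative invariant.*

The closest precedent is the operad of Hamiltonian Floer data of Abouzaid, Groman and Varolgunes [AGV]; see also [C]. Their chains are cubes of data with gluing atlases. Ours obey only a bound on Fredholm indices, patterned on the allowability condition of intersection homology [GM]. They also carry a neck-length parameter, in the spirit of [BV]. Contractibility of the choices on a quilt is already used in [MWW, Section 2], and contractible operads govern the higher categories of [T].

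No result of [MWW] is used. The inputs from Floer theory are the standard analysis recalled in Section 3.1, the orientations of [WW4], and the cohomological results of [WW3] recalled in Section 5. All of these are inputs to [MWW] as well.

Sections 2 and 3 prove Theorem 1.3. Sections 4–6 apply it to categories, functors and homotopies. Section 7 collects the algebra.

## 2. Families of quilted surfaces

Fix $\tau\ge0$ and an even integer $N>0$. Each symplectic manifold satisfies $[\omega]=\tau c_1$ and carries an $N$-fold Maslov cover and a background class. It is compact if $\tau>0$. If $\tau=0$, we impose bounded geometry and take perturbations to be standard outside a compact set.

A Lagrangian $L\subset M$ is *admissible* if it is compact, oriented and monotone, the image of $\pi_1(L)$ in $\pi_1(M)$ is torsion, and its minimal Maslov number is at least three, or is two with vanishing disk invariant. A *generalized brane* from $M$ to $M'$ is a sequence of admissible, graded, relatively spin correspondences leading from $M$ to $M'$, with a width for each intermediate manifold. Sequences are nonempty until Remark 6.2. Concatenation gives the middle manifold a width fixed once and for all.

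For each pair $X,X'$ with the same endpoints, fix a regular Floer datum. The quilted Floer complex $CF(X,X')$ of [WW1] is a $\mathbb Z_N$-graded complex of free abelian groups.

**Definition 2.1** (Types). A *string diagram* is a nonempty finite graph in $\mathbb R\times[0,1]$ whose edges ascend and end at vertices or on the boundary lines. Each vertex has at least one edge below it and one above it. Regions are labelled by symplectic manifolds and edges by correspondences. Each vertex carries a pair $(X,X')$ of generalized branes, whose terms label the edges below and above it. The whole diagram carries such a pair for its bottom and top edges.

Collapse the boundary lines and infinity to one point. Puncture the resulting sphere at that point (the *output*) and at the vertices (the *inputs*). Edges become seams and regions become patches. The *type* of the diagram is this labelled oriented surface, up to diffeomorphism.

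Substituting a diagram for a vertex with the same pair defines an associative composition of types. Every patch is a disk: it is the leftmost region, the rightmost region, or a region between two ascending paths. We regard a true boundary as a seam against a patch labelled by a point.

A *column* is a vertical chain of vertices carrying pairs $(X^0,X^1),\dots,(X^{d-1},X^d)$. For $d=0$ it consists of the parallel edges of $X^0$. The type of several columns placed side by side does not depend on the relative heights of their vertices.

**Definition 2.2** (Quilts). A *quilt* of type $\Gamma$ is a surface of that type with the following data.

1. Disjoint closed cylindrical ends, divided by the seams into strips of the prescribed widths.
2. A metric that is standard on the ends and a product near each seam. In particular the seams are real analytic.
3. On each patch, a domain-dependent compatible almost complex structure $J$, and a Hamiltonian-valued one-form $K$ whose pullback to the boundary vanishes. On the ends these equal the Floer data.

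Fix a surface $\Sigma$ of type $\Gamma$, with ends and with collar coordinates $(s,y)$ along each seam $\{y=0\}$ extending the end coordinates. Let $Q(\Gamma)$ be the set of quilts on $\Sigma$, with these ends, whose metric has the form $f(s)ds^2+dy^2$ for $|y|$ less than some $\eta>0$. Every quilt of type $\Gamma$ is isomorphic to one in $Q(\Gamma)$.

Record $J$ by its Cayley transform $(J+J_0)^{-1}(J-J_0)$ relative to a fixed $J_0$. Then $Q(\Gamma)$ is **convex**. We use the $C^\infty$ topology and always take $\eta$ locally uniform in families. A *family* over a space $P$ assigns an isomorphism class of quilts to each point, in a way that lifts locally to continuous maps into $Q(\Gamma)$.

**Lemma 2.3** (Trivializing families). *A family over a finite cell complex lifts globally to $Q(\Gamma)$. Any lift over a subcomplex extends.*

*Proof.* An isomorphism of quilts is an isometry equal to the identity in the end coordinates. It is therefore unique and, by Arzelà–Ascoli, depends continuously on the two quilts. So lifts are sections of a principal bundle. Its group consists of the diffeomorphisms of $\Sigma$ that fix the ends pointwise and have the form $(s,y)\mapsto(h(s),y)$ near each seam.

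The possible $h$ form a convex set, so any compact family in the group deforms to one that is the identity near the seams. What remains is a diffeomorphism of each patch, fixed near its boundary. Such diffeomorphisms of a disk form a contractible group [Sm]. Hence there is no obstruction to extending sections. ∎

To *glue* an output to a matching input with parameter $\rho>0$, cut off both ends and insert a standard cylinder of length $1/\rho$. For $\rho=0$, leave the two ends as a node. A *broken quilt* is a tree of quilts joined at nodes, and its type is the composite type. A *family of broken quilts* is an assignment of isomorphism classes that is locally obtained from a tree of families by gluing with continuous parameters $\rho_e\ge0$. No compatibility between different local descriptions is required.

**Definition 2.4** (Stretching simplices). A *stretching $k$-simplex* is the germ along $t=0$ of a family of broken quilts $\sigma(p,t)$ over $\Delta^k\times[0,\epsilon]$ that is unbroken for $t>0$. It is *constant* if it does not depend on $t$. Let $\mathcal S_*(\Gamma)$ be the chain complex spanned by the stretching simplices of type $\Gamma$.

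To compose $\sigma$ with $\sigma'$ at an input, glue $\sigma(p,t)$ to $\sigma'(p',t)$ with parameter $t$. Then triangulate the product of simplices by the Eilenberg–Zilber shuffle map. Gluings at different ends commute, and the shuffle map is an associative, graded commutative chain map. Thus $\mathcal S$ is a dg operad, without units, whose colors are the pairs $(X,X')$.

## 3. Counting pseudoholomorphic quilts in families

### 3.1. Analytic input

A *solution* on a quilt is a finite-energy solution $u$ of the $(J,K)$-holomorphic map equation with the given seam conditions. Its *index* is that of the linearized operator $D_u$ on the fixed domain.

Consider a smooth family over a compact manifold with corners. A solution is *transverse* if the linearization is onto when the parameter is also allowed to vary within its stratum. The family is *regular* if all its solutions are transverse.

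Fix in each patch of $\Sigma$ a disk away from the ends and seams. For a Hamiltonian-valued one-form $\kappa$ supported in these disks, write $S+\kappa$ for the quilt $S\in Q(\Gamma)$ with $K$ replaced by $K+\kappa$.

We use three standard facts. See [WW2, Sections 2–3] for quilts, and [Se, Section 9] and [M] for parameters.

**(A1) Compactness.** Let $S_j$ be obtained by gluing a tree of convergent sequences of quilts, with parameters tending to zero. The tree may have a single vertex. Let $u_j$ be solutions on $S_j$ of index at most $i$. A subsequence converges to solutions on the components of the limit, up to bubbling and breaking off Floer trajectories. The indices of these solutions add up to at most $i$, less one for each trajectory and less two if there is bubbling. Monotonicity enters here, through the energy–index relation.

**(A2) Transversality.** Given finitely many smooth families in $Q(\Gamma)$, there are arbitrarily small $\kappa$ whose addition makes all of them regular. Indeed, an element of the cokernel of the universal linearization vanishes on the chosen disks, hence everywhere by unique continuation, and the Sard–Smale theorem applies.

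**(A3) Gluing.** Two isolated transverse solutions with matching limits, one of which may be a Floer trajectory, glue for each large neck length to a unique nearby solution. The glued solution is transverse.

### 3.2. Orientations

If $M$ has background class $\beta$, we give $M^-$ the class $\beta+w_2(M)$, as in [F]. This absorbs the shift of background class mentioned in [MWW]. One passes between the two conventions by shifting the class on alternate manifolds of a sequence [WW4, Section 4], and for spin manifolds there is no shift.

Insert a seam with the diagonal condition just to the left of each seam. This does not change $D_u$, and it makes the patches two-colorable. The construction of [WW4] then applies. It deforms the seam conditions to products, in a fixed way at each generator, and orients $D_u$ as a direct sum of operators $D_p$ on the patches. We choose the ordering conventions as follows, so that only Koszul signs occur.

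Each end consists of two lateral strips, the strips between upper seams, and the strips between lower seams. Reverse the direction of the lower strips. Every patch then has exactly one outgoing strip: its top corner or, for the two outer patches, its lateral strip at the output. For such a disk there is an isomorphism of graded orientation lines
$$\det D_p\otimes\bigotimes_{e\text{ incoming}}o_e\cong o_{\mathrm{out}},$$
compatible with gluing [Se, Sections 11–12], [WW4].

For a generator $x$, let $o_x$ be the product of the lines $o_e$ of its strips, with the reversed ones inverted. Multiplying over the patches gives
$$\det D_u\otimes o_{x_1}\otimes\dots\otimes o_{x_n}\cong o_{x_0}.$$
Gluing quilts attaches patches along trees, outgoing strip to incoming strip. So these isomorphisms are also compatible with gluing. Degrees are normalized so that $o_x$ has degree $|x|$. A solution then has index $|x_0|-\sum_{i\ge1}|x_i|$ modulo $N$.

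### 3.3. Depth

**Definition 3.1** (Depth). The *depth* of a quilt is the least $k\in\{0,1,\dots,\infty\}$ such that all its solutions have index at least $-k$. The depth of a broken quilt is the sum of the depths of its components.

By (A1), **having depth at most $k$ is an open condition**, both in $Q(\Gamma)$ and in any family of broken quilts.

Call a smooth family over a compact oriented $k$-manifold with corners $P$ *clean* if it has depth at most $k$, has depth at most $k-1$ on $\partial P$, and its solutions of index $-k$ are transverse. Regular families are clean.

In a clean family, solutions of index $-k$ can neither bubble nor break, by (A1). So there are finitely many. Their signed count is a map $\nu(P)$ of degree $-k$, from the tensor product of the input complexes to the output complex. By (A1) and the implicit function theorem, adding a small $\kappa$ does not change $\nu(P)$.

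**Lemma 3.2** (Counts over simplices). *Let $\sigma,\sigma'$ be regular smooth simplices of quilts.*

1. *We have $\nu(\partial\sigma)=[\partial,\nu(\sigma)]$.*
2. *For small fixed $t>0$, gluing $\sigma$ to $\sigma'$ with parameter $t$ gives a clean family with count $\nu(\sigma)\circ\nu(\sigma')$.*

*Proof.* Let the dimensions be $k$ and $l$.

(1) The solutions of index $1-k$ form a one-manifold, whose boundary lies over the open facets. By (A1) they cannot bubble, and can only break off a single trajectory of index one over the interior. By (A3) each such broken solution is exactly one end. Count the boundary points and ends.

(2) The depth bounds hold at $t=0$, hence for small $t$. By (A1), as $t\to0$ solutions of index $-k-l$ converge to matching pairs of indices $-k$ and $-l$. By (A3) this correspondence is a bijection, and the glued solutions are transverse. The signs agree by Section 3.2. ∎

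Let $\mathcal S^{\le k}\subset\mathcal S$ be spanned by the simplices of depth at most $k$ along $t=0$. Let $C$ be the complex of smooth singular chains in $Q(\Gamma)$, and define $C^{\le k}$ similarly. Both are zero for $k<0$. Since depth is additive, composition maps $\mathcal S^{\le k}\otimes\mathcal S^{\le l}$ into $\mathcal S^{\le k+l}$.

**Lemma 3.3** (Removing the breaking). *Regarding a simplex as a constant stretching simplex gives a quasi-isomorphism $C^{\le k}\to\mathcal S^{\le k}$.*

*Proof.* We factor the map into three quasi-isomorphisms.

First, pass from smooth to continuous chains in the locus of depth at most $k$. This locus is open in a convex set. After subdivision, any finite set of simplices can be made affine by linear homotopies inside it. So homology is unchanged.

Second, pass to families of isomorphism classes. By Lemma 2.3, this map of simplicial sets has the lifting property for every inclusion $\partial\Delta^j\subset\Delta^j$. So it is a homotopy equivalence.

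Third, include the constant simplices in $\mathcal S^{\le k}$. Take finitely many simplices of $\mathcal S^{\le k}$. Choose $t_0>0$ so small that, for $t\le t_0$, all identities between their faces hold and all their fibers have depth at most $k$. Then
$$\sigma\big(p,(1-\lambda)t+\lambda t_0\big),\qquad \lambda\in[0,1],\tag{3.1}$$
is a homotopy within $\mathcal S^{\le k}$ from $\sigma$ to the constant simplex $\sigma(\cdot,t_0)$. It is compatible with faces and fixes constant simplices. Hence the inclusion is surjective and injective on homology. ∎

**Proposition 3.4** (The count). *There are homomorphisms $I$ from $H_k(\mathcal S^{\le k}/\mathcal S^{\le k-1})$ to multilinear maps of degree $-k$ on the Floer complexes, such that $I[P]=\nu(P)$ for every clean family. They satisfy*
$$I(\partial c)=[\partial,I(c)],\qquad I(c\circ c')=I(c)\circ I(c').$$

*Proof.* By Lemma 3.3 we may represent classes in $C$. Translating a representative by a small $\kappa$ does not change its class, since the linear homotopy respects the depth bounds. By (A2), every class therefore has a representative $c$ made of regular simplices. Put $I[c]=\nu(c)$.

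To see that this is well defined, suppose that $c=\partial w+e$ with $w\in C^{\le k}_{k+1}$ and $e\in C_k^{\le k-1}$. Choose a small $\kappa$ that makes all the simplices involved regular and preserves the depth bounds. Then $\nu(w+\kappa)$ and $\nu(e+\kappa)$ vanish, because there are no solutions of the required indices. Lemma 3.2(1) gives $\nu(c)=\nu(c+\kappa)=0$.

For a clean family, choose disjoint small simplices around the finitely many parameters that carry solutions of index $-k$. The rest of $P$ has depth at most $k-1$ and contributes nothing. Each small simplex $\sigma$ is clean, so $I[\sigma]=\nu(\sigma+\kappa)=\nu(\sigma)$. Thus $I[P]=\nu(P)$.

It suffices to check the two identities on regular smooth simplices. The first is Lemma 3.2(1). By (3.1), the class of $\sigma\circ\sigma'$ is that of the family glued with a small fixed parameter. So the second is Lemma 3.2(2). ∎

*Proof of Theorem 1.3.* Define
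$$\mathcal O_k(\Gamma)=\big\{c\in\mathcal S_k^{\le k}(\Gamma)\ :\ \partial c\in\mathcal S^{\le k-1}(\Gamma)\big\}.$$
This is a dg suboperad of $\mathcal S$, by additivity of depth and the Leibniz rule. It acts through $I$, by Proposition 3.4. Let $\varepsilon$ be the sum of the coefficients of a $0$-chain. Then (2) and (3) hold, and $\varepsilon$ is multiplicative. It is onto because regular quilts exist.

It remains to fill a cycle $z\in\mathcal O_k(\Gamma)$, where $\varepsilon(z)=0$ if $k=0$. By Lemma 3.3, $z$ is homologous in $\mathcal S^{\le k}$ to a cycle $z'\in C^{\le k}$. Since $Q(\Gamma)$ is convex, $z'=\partial w$ for a smooth $(k+1)$-chain $w$.

Choose a small $\kappa$ making $w+\kappa$ regular. Then $w+\kappa$ has depth at most $k+1$, and its boundary $z'+\kappa$ is homologous to $z'$ in $C^{\le k}$. Adding these three chains gives $c\in\mathcal S^{\le k+1}_{k+1}$ with $\partial c=z$. This $c$ lies in $\mathcal O_{k+1}(\Gamma)$. ∎

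## 4. The Fukaya category of generalized branes

The equations for $A_\infty$ categories, functors and homotopies are (7.1), (7.2) and (7.3). We solve them *in $\mathcal O$*. This means that a component with $n$ inputs is a chain of dimension $n-2$, $n-1$ or $n$, respectively. The terms containing $\mu^1$ form a commutator with the differential, and are read as the boundary of that chain. Applying $I$ then gives a solution on the Floer complexes.

The *error* in length $n$ is the sum of the remaining terms with $n$ inputs. It involves only shorter components of the unknown.

**Lemma 4.1** (Acyclic models). *Suppose that, for each labelling of the inputs, all terms of the equation have the same type. Then a solution in $\mathcal O$ in lengths less than $n$ extends to length $n$, provided the error has augmentation zero whenever it has dimension zero.*

*Proof.* Lemma 7.1 shows that the error is a cycle in every $\mathcal O$-algebra. Applied to the free $\mathcal O$-algebra with one closed generator per input, it shows that the error is a cycle in $\mathcal O(\Gamma)$. By Theorem 1.3(1) this cycle is a boundary. ∎

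**Proposition 4.2** (Higher compositions). *There are chains $m_d$, $d\ge2$, of the type of one column with $d$ vertices, that solve (7.1).*

*Proof.* Let $m_2$ be a regular quilt, for each labelling. Substituting a column into a column gives a column. The only error of dimension zero occurs for three inputs, and is the difference of the two bracketings. It has augmentation zero, so Lemma 4.1 applies. ∎

The operations $\mu^d=I(m_d)$ define $\mathrm{Fuk}^\#(M_0,M_1)$. Everything below holds for any choice of the $m_d$. We check that the usual definition is one such choice.

**Proposition 4.3** (Comparison with polygon counts). *The structure maps defined by consistent regular families over the associahedra $K^d$, as in [Se] and [MWW], have the form $I(m_d)$.*

*Proof.* Such a family $S(r)$ is a product over each boundary stratum. Near that stratum it is obtained by gluing, with compatible collar coordinates $\rho_e$ as gluing parameters. For small $t$, let $r_t$ be obtained from $r$ by replacing each $\rho_e$ with $\max(\rho_e,t)$. The formula $S(r_t)$ turns singular simplices of $K^d$ into stretching simplices. It turns the inclusions of facets $K^i\times K^j\subset K^{i+j-1}$ into composition in $\mathcal S$.

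Since $K^d$ is contractible, the induction of Proposition 4.2 gives singular chains $k_d$ in $K^d$ that solve (7.1). Inductively $\partial k_d$ is a fundamental cycle of $\partial K^d$, so $k_d$ is a fundamental chain. It orients $K^d$ compatibly with the $A_\infty$ signs.

By regularity the depth is at most $d-2$ on $K^d$, and at most $d-3$ on $\partial K^d$. So the image $m_d$ of $k_d$ lies in $\mathcal O_{d-2}$. By (3.1), its class is that of the family over $\{\rho_e\ge t\text{ for all }e\}$ for small fixed $t$. That family is clean and contains all the isolated solutions. Proposition 3.4 identifies $I(m_d)$ with their count. ∎

## 5. Functors and natural transformations

We recall what is needed from [WW3, Sections 4–8]; see also [LL] for the last item.

**(W1)** The groups $HF(X,X')$, with the product defined by one column with two vertices, form unital categories $\mathrm{Don}^\#(M_0,M_1)$.

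**(W2)** Two columns with a single vertex between them define a unital functor
$$\mathrm{Don}^\#(M_0,M_1)\to\mathrm{Func}\big(\mathrm{Don}^\#(M_0),\mathrm{Don}^\#(M_1)\big).$$
A vertex in the first column gives the action of a correspondence on morphisms. A vertex in the second gives the natural transformations.

**(W3)** If $L_{02}=L_{01}\circ L_{12}$ is transverse, embedded and admissible, then, with its induced brane structure, it is isomorphic to $L_{01}\#L_{12}$ in $\mathrm{Don}^\#(M_0,M_2)$.

*Proof of Theorem 1.1.* Put $\mathcal A=\mathrm{Fuk}^\#(M_0,M_1)$, $\mathcal B=\mathrm{Fuk}^\#(M_0)$ and $\mathcal C=\mathrm{Fuk}^\#(M_1)$. By Section 7, it suffices to solve (7.2) for a map
$$F:B\mathcal A\otimes B\mathcal B\to\mathcal C[1]$$
that sends a pair of objects $(Y,X)$ to $X\#Y$.

The component with $d$ inputs from $\mathcal B$ and $e$ inputs from $\mathcal A$ is to have the type of two columns, with $d$ and $e$ vertices. Every term of (7.2) has this same type. A term $F(\dots,\mu(\dots),\dots)$ subdivides a vertex of one column. A term $\mu(F,\dots,F)$ stacks two-column diagrams on top of one another.

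For $d+e=1$, choose regular quilts. The errors of dimension zero occur for $d+e=2$. Up to an overall sign they are
$$F(y)F(y')-F(yy')\qquad\text{and}\qquad F(\alpha)F(x)-(-1)^{|\alpha||x|}F(x)F(\alpha),$$
for inputs in the same column and in different columns, respectively. The sign in the second expression is the Koszul sign for exchanging the inputs. So each error is a difference of two $0$-chains of augmentation one. Lemma 4.1 now constructs all the remaining components.

The components with one input count the quilts in (W2). Hence the resulting $\Phi$ induces that functor on cohomology. ∎

## 6. Algebraic and geometric composition

**Theorem 6.1** (Algebraic composition). *For composable generalized branes $Y$ and $Y'$, the functors $\Phi(Y')\circ\Phi(Y)$ and $\Phi(Y\#Y')$ are homotopic.*

*Proof.* Both functors come from solutions of (7.2) in $\mathcal O$, and they agree on objects. The $d$-th component of each has the type of a column with $d$ vertices, beside the parallel edges of $Y\#Y'$. Seek a homotopy with components of the same types. Then all terms of (7.3) have the same type. The only error of dimension zero is the difference of the two linear components, each of augmentation one. Apply Lemma 4.1. ∎

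*Proof of Theorem 1.2.* Write $Y=L_{01}\#L_{12}$. By (W3), there is a cocycle $\phi\in CF^0(Y,L_{02})$ that is invertible in cohomology. Theorem 1.1 turns it into a natural transformation $T:\Phi(Y)\to\Phi(L_{02})$. Its components
$$T^0_X:X\#Y\to X\#L_{02}$$
are invertible in cohomology, by (W2).

Apply Lemma 7.2 to the identity functor of $\mathrm{Fuk}^\#(M_2)$. Use the cocycle $T^0_X$ at each object $X\#Y$, and a representative of the unit at every other object. This gives the functor $R$ and a natural quasi-isomorphism $\mathrm{Id}\to R$.

Precomposing with $\Phi(Y)$ gives a natural transformation $\Phi(Y)\to R\circ\Phi(Y)$ with the same components $T_X^0$. By the uniqueness in Lemma 7.2, $R\circ\Phi(Y)\simeq\Phi(L_{02})$. By Theorem 6.1,
$$R\circ\Phi(L_{12})\circ\Phi(L_{01})\simeq R\circ\Phi(Y)\simeq\Phi(L_{02}).\qquad∎$$

**Remark 6.2** (The empty sequence). In [MWW] the empty sequence from $M$ to itself is also an object. Its Floer theory is that of a single seam with the diagonal condition. The diagonal $\Delta$ is canonically relatively spin in our convention. Since such a seam can be erased, Section 3.1 applies to it whether or not it is admissible.

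So allow $\Delta$ as an extra term in sequences, and read the empty sequence as $\Delta$. Extend the $m_d$ to the new objects by Lemma 4.1. Erasing a seam shows that deleting a superfluous term $\Delta$ gives an isomorphic object. Lemma 7.2 then provides a functor that performs all these deletions and acts as the identity on the cohomology category of the original objects. Composing $\Phi$ with it gives Theorem 1.1 with the empty sequence included and fixing every object.

## 7. Conventions and lemmas on $A_\infty$ categories

We use the bar construction, so that every sign is a Koszul sign. Let $B\mathcal C$ be the sum of the tensor products of composable morphism spaces of $\mathcal C[1]$, including those of length zero, with the deconcatenation coproduct. The maps $\mu^d$, $d\ge1$, form a map $\mu:B\mathcal C\to\mathcal C[1]$ of degree one. Denote its associated coderivation by $b$.

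Let $B$ be either $B\mathcal B$ or $B\mathcal A\otimes B\mathcal B$. A degree zero map $F:B\to\mathcal C[1]$, covering a map on objects and vanishing in length zero, extends to a coalgebra map $\hat F$. Suppose two such maps $F,G$ agree on objects. A map $H$ of degree $-1$, vanishing in length zero, extends to the $(\hat F,\hat G)$-coderivation $\hat H=\sum F^{\otimes i}\otimes H\otimes G^{\otimes j}$. The equations for a category, a functor and a homotopy are
$$\mu b=0,\tag{7.1}$$
$$\mu\hat F-Fb=0,\tag{7.2}$$
$$F-G-\mu\hat H-Hb=0.\tag{7.3}$$
Homotopy is an equivalence relation preserved by composition with functors [Se, Section 1h]. The formulas there are valid over any ring.

A *natural transformation* $T:F\to G$ is a map of degree $-1$ satisfying $\mu\hat T+Tb=0$. Here $F$ and $G$ may differ on objects, and $T$ has components $T_X^0\in\hom^0(FX,GX)$ in length zero. It is a *natural quasi-isomorphism* if these are invertible in cohomology.

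By the definition of the functor category [Ly], a solution of (7.2) on $B\mathcal A\otimes B\mathcal B$ is the same as a functor $\Phi:\mathcal A\to\mathrm{Func}(\mathcal B,\mathcal C)$, via
$$\Phi^e(\alpha_1,\dots,\alpha_e)^d(x_1,\dots,x_d)=F(\alpha_1\cdots\alpha_e\otimes x_1\cdots x_d).$$

The next two lemmas are standard. We include proofs because we work over $\mathbb Z$.

**Lemma 7.1** (The first error is closed). *Suppose one of (7.1)–(7.3) holds in lengths less than $n$, and that the other structures occurring in it satisfy their own equations. Then its left side $E$, in length $n$, is a cycle for the differential induced by $\mu^1$. Adding $y$ to the length $n$ component of the unknown changes this cycle by $\pm[\mu^1,y]$.*

*Proof.* In the three cases, $E$ is the projection to $\mathcal C[1]$ of the coderivation
$$\hat E=b^2,\qquad b\hat F-\hat Fb,\qquad \hat F-\hat G-b\hat H-\hat Hb.$$
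Each of these graded-commutes with $b$. By hypothesis, $\hat E$ vanishes in lengths less than $n$ and equals $E$ in length $n$. So $[b,\hat E]=0$ reads $[\mu^1,E]=0$ in length $n$. The last assertion is visible in the equations. ∎

**Lemma 7.2** (Replacing objects by isomorphic ones). *Let $F:\mathcal B\to\mathcal C$ be a functor, where $\mathcal B$ has free morphism groups and $H(\mathcal C)$ is unital. For each object $X$, let $c_X:FX\to Z_X$ be a degree zero cocycle that is invertible in cohomology. Then there are a functor $G$ with $GX=Z_X$ and a natural transformation $T:F\to G$ with $T^0_X=c_X$. Any two such functors $G$ are homotopic.*

*Proof.* Form the category of arrows $\mathcal P$. Its objects are the degree zero cocycles $c:W\to Z$ of $\mathcal C$ that are invertible in cohomology. With $\theta$ a formal symbol of degree one, the morphisms from $c$ to $c':W'\to Z'$ are the matrices
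$$\begin{pmatrix}a&\theta h\\0&a'\end{pmatrix},\qquad a\in\hom(W,W'),\quad h\in\hom(W,Z'),\quad a'\in\hom(Z,Z').$$
They compose as for twisted complexes, by matrix multiplication using $\mu$, with $\theta c$ inserted in all possible positions. The two diagonal entries define strict functors $p,q:\mathcal P\to\mathcal C$. A pair $(G,T)$ as in the statement is exactly a lift $\tilde F$ of $F$ through $p$ with $\tilde FX=c_X$, and then $G=q\tilde F$.

On morphisms, $p$ is split surjective. Its kernel is the cone of composition with $c$, hence is acyclic. Any complex $V$ of free abelian groups is a direct sum of two-term complexes of free groups. So $\mathrm{Hom}(V,\ker p)$ is acyclic too.

Construct $\tilde F$ by induction on length. Choose any lift of $F^n$. The left side of (7.2) in length $n$ takes values in $\ker p$, and it is a cycle by Lemma 7.1. It is therefore a boundary in $\mathrm{Hom}(V,\ker p)$, where $V$ is the tensor product of the input complexes. Correct the lift accordingly.

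Given two lifts, the same induction solves (7.3) with $H$ taking values in $\ker p$. Then $qH$ is the required homotopy. ∎
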